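# On the structure of the Witt group of braided finite tensor categories

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic zero. The Witt group $\mathcal W$ of [DMNO] consists of non-degenerate braided fusion categories over $\Bbbk$, taken modulo Drinfeld centers. Davydov, Nikshych, and Ostrik [DNO] determined its structure by passing to the Witt group $s\mathcal W$ of slightly degenerate categories. They proved that
$$s\mathcal W=s\mathcal W_{pt}\oplus s\mathcal W_2\oplus s\mathcal W_\infty ,$$
where the first summand comes from pointed categories, the second is an elementary abelian $2$-group, and the third is free. They also showed that the natural map $S:\mathcal W\to s\mathcal W$ has kernel $\mathcal W_{Ising}\cong\mathbb Z/16\mathbb Z$. It has since been proved that $s\mathcal W_2$ has infinite rank [NRWZ] and that $S$ is onto [JR]. The Witt groups over Tannakian categories were computed in [JOY].

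All these results assume semisimplicity. Witt equivalence of arbitrary non-degenerate braided finite tensor categories was introduced in [LW] and studied in [SY1]. It leads to a larger group $\mathcal W^{ns}$. The closest work to ours is that of Ostrik and Utiralova [OU]. They showed that each class in $\mathcal W^{ns}$ has a unique completely anisotropic representative, and that a category attached to $G_2$ at a seventh root of unity gives a class outside $\mathcal W$. To our knowledge, the structure of $\mathcal W^{ns}$ has remained open, including whether it has odd torsion and whether $\mathcal W^{ns}/\mathcal W$ is finitely generated.

We remove the semisimplicity hypothesis from the theorem of [DNO], and we show that the new part of the group has infinite rank. Let $s\mathcal W^{ns}$ be the Witt group of slightly degenerate braided finite tensor categories. Let $\Sigma$ be the set of equivalence classes of such categories that are completely anisotropic and s-simple (see Sections 2.3 and 4).

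**Theorem 1.1.**

1. *We have*
$$s\mathcal W^{ns}=s\mathcal W_{pt}\oplus s\mathcal W^{ns}_2\oplus s\mathcal W^{ns}_\infty .$$
*Here $s\mathcal W_2^{ns}$ is the elementary abelian $2$-group with basis $\{\mathcal K\in\Sigma:\mathcal K\cong\mathcal K^{rev}\}$. The group $s\mathcal W_\infty^{ns}$ is free abelian, with one basis element for each pair $\{\mathcal K,\mathcal K^{rev}\}$ of distinct elements of $\Sigma$. The subgroup spanned by $s\mathcal W_{pt}$ and the semisimple basis elements is $s\mathcal W$.*

2. *The kernel of $S:\mathcal W^{ns}\to s\mathcal W^{ns}$ is $\mathcal W_{Ising}$, and*
$$\mathcal W^{ns}=\mathcal W\oplus N_2\oplus N_\infty ,$$
*where $N_2$ is an elementary abelian $2$-group and $N_\infty$ is free abelian. In particular, the torsion subgroup of $\mathcal W^{ns}$ has exponent $32$.*

3. *For $\Bbbk=\mathbb C$ the rank of $N_\infty$ is infinite. More precisely, each root of unity $q$ of prime order $p\ge 11$ gives a non-semisimple, non-degenerate, completely anisotropic category $\mathcal C_q$. The classes $[\mathcal C_q]$ with $\operatorname{Im}q>0$ are linearly independent modulo $\mathcal W$.*

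The proof of (1) and (2) follows the plan of [DNO]. That plan rests on a tensor product decomposition whose statement, for fusion categories, is due to Drinfeld. Two new points arise without semisimplicity: extensions between invertible objects have to be excluded, and the transparent fermion might fix a simple object.

The categories in (3) are subcategories of those constructed by Coulembier, Etingof, and Ostrik [CEO], whose blocks were described in [OU]. Our contribution is the proof that this infinite family is completely anisotropic.

Section 2 collects the results that we quote. Section 3 treats central functors. That section and Theorem 5.1 adapt known arguments from [DMNO, DNO, OU], and they overlap with [DS, SY2, SY3]. We include proofs to cover the slightly degenerate case. Section 4 contains the decomposition theorem. Parts (1) and (2) of Theorem 1.1 are proved in Section 5, and part (3) in Section 6.

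## 2. Preliminaries

### 2.1. Finite tensor categories

All tensor categories are finite, and tensor functors are exact. Tensor subcategories are full and closed under subquotients. We write $d$ for Frobenius–Perron dimension, so that $d(\mathcal A)=\sum_X d(X)d(P(X))$, where $X$ runs over the simple objects and $P(X)$ is the projective cover. The direct sums of invertible objects form a fusion subcategory $\mathcal A_{pt}$.

The *image* of a tensor functor $F:\mathcal A\to\mathcal B$ consists of the subquotients of the objects $F(X)$. We call $F$ *injective* if it is an equivalence onto its image. Let $I_F$ be the right adjoint of $F$. By [EGNO, §§6.2–6.3],
$$d(\mathcal A)=d(I_F(\mathbf 1))\,d(\operatorname{Im}F),\qquad d(I_F(Y))=d(I_F(\mathbf 1))\,d(Y)\quad(Y\in\operatorname{Im}F),\tag{2.1}$$
and $F$ is injective if and only if $I_F(\mathbf 1)=\mathbf 1$.

We also use the following facts from [EGNO, §§4.4, 6.3, 7.16, 7.17].

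- $\operatorname{Ext}^1(\mathbf 1,\mathbf 1)=0$.
- The dimension of a proper tensor subcategory of $\mathcal A$ is smaller than $d(\mathcal A)$, and it divides $d(\mathcal A)$ in the ring of algebraic integers.
- $d(\mathcal A)$ is a Morita invariant, and $d(\mathcal Z(\mathcal A))=d(\mathcal A)^2$.

### 2.2. Braided tensor categories

Let $\mathcal D'$ denote the centralizer of a tensor subcategory $\mathcal D$ of a braided category $\mathcal C$. By [Sh, §4],
$$d(\mathcal D)d(\mathcal D')=d(\mathcal C)\,d(\mathcal D\cap\mathcal C'),\qquad \mathcal D''=\mathcal D\vee\mathcal C'.\tag{2.2}$$

The category $\mathcal C$ is *non-degenerate* if $\mathcal C'=\mathrm{Vec}$, and *slightly degenerate* if $\mathcal C'=\mathrm{sVec}$. We write $\delta$ for the odd simple object of $\mathrm{sVec}$. Drinfeld centers are non-degenerate, and $\mathcal C$ and $\mathcal C^{rev}$ are each other's centralizers in $\mathcal Z(\mathcal C)$.

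By Deligne's theorem [De], [EGNO, §9.11], a symmetric finite tensor category is the representation category of a finite supergroup. In particular, it has a braided tensor functor to $\mathrm{sVec}$. Unless it is $\mathrm{Vec}$, it contains either $\mathrm{sVec}$ or $\operatorname{Rep}(G)$ for some finite group $G\neq1$.

### 2.3. Condensable algebras

An algebra in a finite tensor category is *exact* if its modules form an exact module category. By [CSZ], this is equivalent to having no non-zero nilpotent ideals, and also to being a product of simple algebras.

A *condensable* algebra in a braided category $\mathcal C$ is an exact commutative algebra $A$ with $\operatorname{Hom}(\mathbf 1,A)=\Bbbk$. It is simple as an algebra, and hence as a module over itself. Every subalgebra of $A$ is condensable, because a nilpotent ideal $J$ of a subalgebra generates a nilpotent ideal $JA$ of $A$. In a fusion category, the condensable algebras are the connected étale algebras.

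A *central functor* is a tensor functor $\mathcal C\to\mathcal A$ together with a braided lift to $\mathcal Z(\mathcal A)$. We need the following facts; see [SY1].

**(A1)** For condensable $A$, the category $\mathcal C_A$ of right modules is a finite tensor category. The free module functor $F_A$ is central and surjective, and its right adjoint is the forgetful functor. The local modules form a braided finite tensor category $\mathcal C_A^0$. If $\mathcal C$ is non-degenerate, then so is $\mathcal C_A^0$, and $d(\mathcal C_A^0)=d(\mathcal C)/d(A)^2$.

**(A2)** For a central functor $F$, the algebra $A=I_F(\mathbf 1)$ is condensable and $\operatorname{Im}F\cong\mathcal C_A$.

**(A3)** Condensable algebras $B\supset A$ in $\mathcal C$ are the same as condensable algebras in $\mathcal C_A^0$, and $(\mathcal C_A^0)_B^0\cong\mathcal C_B^0$.

We call $\mathcal C$ *completely anisotropic* if $\mathbf 1$ is its only condensable algebra. Equivalently, every central functor out of $\mathcal C$ is injective. This property passes to tensor subcategories.

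**Lemma 2.1.** *The category $\mathrm{sVec}$ is completely anisotropic. For any braided tensor functor $F:\mathcal C\to\mathcal D$ we have $I_F(\mathbf 1)\in\mathcal C'$. Consequently, $F$ is injective if $\mathcal C'$ is $\mathrm{Vec}$ or $\mathrm{sVec}$.*

*Proof.* An object of $\mathcal Z(\mathcal A)$ with underlying object $\mathbf 1$ has trivial self-braiding. So no central functor sends $\delta$ to $\mathbf 1$, which proves the first claim.

Let $A=I_F(\mathbf 1)$, with counit $\epsilon:F(A)\to\mathbf 1$. Since $X\otimes A\cong I_F(F(X))$, an endomorphism $u$ of $X\otimes A$ is determined by $(\mathrm{id}\otimes\epsilon)F(u)$. If $u$ is the double braiding, this morphism equals $\mathrm{id}\otimes\epsilon$ by naturality. Hence $u=\mathrm{id}$. ∎

### 2.4. Tensor products over $\mathcal E$

From now on $\mathcal E$ is $\mathrm{Vec}$ or $\mathrm{sVec}$, and $e=d(\mathcal E)$. An *$\mathcal E$-category* is a braided category $\mathcal C$ with $\mathcal C'=\mathcal E$.

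Put $R=\mathbf 1$ if $\mathcal E=\mathrm{Vec}$. Otherwise let $R$ be the étale algebra $\mathbf 1\oplus(\delta\boxtimes\delta)$. For $\mathcal E$-categories $\mathcal C,\mathcal D$ define
$$\mathcal C\boxtimes_{\mathcal E}\mathcal D=(\mathcal C\boxtimes\mathcal D)_R .$$
An $R$-module is transparent if and only if its underlying object lies in $(\mathcal C\boxtimes\mathcal D)'=\mathcal E\boxtimes\mathcal E$. So the product is an $\mathcal E$-category, of dimension $d(\mathcal C)d(\mathcal D)/e$. Up to equivalence, this operation is associative and commutative, with unit $\mathcal E$. We abbreviate $\boxtimes_{\mathrm{sVec}}$ to $\boxtimes_s$.

**Lemma 2.2.** *Let $\mathcal D_1,\mathcal D_2$ be mutually centralizing tensor subcategories of a braided category, with the same symmetric center $\mathcal E$. Then $\mathcal D_1\vee\mathcal D_2\cong\mathcal D_1\boxtimes_{\mathcal E}\mathcal D_2$. In particular, if $\mathcal D\subset\mathcal C$ and $\mathcal D\cap\mathcal D'=\mathcal C'=\mathcal E$, then $\mathcal C\cong\mathcal D\boxtimes_{\mathcal E}\mathcal D'$.*

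*Proof.* The tensor product is a surjective braided functor $F:\mathcal D_1\boxtimes\mathcal D_2\to\mathcal D_1\vee\mathcal D_2$. By Lemma 2.1, $I_F(\mathbf 1)$ lies in $\mathcal E\boxtimes\mathcal E$, so it equals $R$. Now apply (A2). The last claim follows from (2.2). ∎

## 3. Central functors and condensable algebras

### 3.1. Central functors on tensor products

The next statement replaces [DNO, Theorem 3.6].

**Proposition 3.1.** *Let $\mathcal B,\mathcal K$ be completely anisotropic $\mathcal E$-categories, and let $F:\mathcal B\boxtimes_{\mathcal E}\mathcal K\to\mathcal A$ be a central functor. Let $\mathcal B_1\subset\mathcal B$ and $\mathcal K_1\subset\mathcal K$ be the preimages of $F(\mathcal B)\cap F(\mathcal K)$. Then $\mathcal B_1\cong\mathcal K_1^{rev}$. If $\mathcal K_1=\mathcal E$, then $F$ is injective.*

*Proof.* The functor $F$ is injective on $\mathcal B$ and on $\mathcal K$. So the intersection of their images acquires two braidings, given by the half-braidings of objects of $\mathcal B_1$ and of $\mathcal K_1$. These objects centralize each other in $\mathcal Z(\mathcal A)$. This says that each braiding is the reverse of the other.

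Suppose $\mathcal K_1=\mathcal E$, and let $G:\mathcal B\boxtimes\mathcal K\to\mathcal A$ be the composite functor. The multiplicity of a simple object $X\boxtimes Y$ in $I_G(\mathbf 1)$ is
$$\dim\operatorname{Hom}\big(F(P(X)),F(P(Y)^*)\big).$$
The image of any such morphism lies in the semisimple category $F(\mathcal E)$. So the morphism factors through a map from the top $F(X)$ to the socle $F(Y^*)$, and it vanishes unless $X\cong Y^*\in\mathcal E$. Thus $d(I_G(\mathbf 1))\le e$. By (2.1), $F$ is injective. ∎

### 3.2. Neutral categories

**Lemma 3.2.** *If $A$ is a condensable algebra in an $\mathcal E$-category $\mathcal C$, then $\mathcal C_A^0$ is an $\mathcal E$-category of dimension $d(\mathcal C)/d(A)^2$.*

*Proof.* View $A$ as an algebra in $\mathcal Z(\mathcal C)$. The category $\mathcal Z(\mathcal C)_A^0$ is non-degenerate, of dimension $d(\mathcal C)^2/d(A)^2$. The free module functor $\mathcal C^{rev}\to\mathcal Z(\mathcal C)_A^0$ is braided, hence injective. A local module centralizes $X\otimes A$ if and only if its underlying object centralizes $X$. So the centralizer of the image of $\mathcal C^{rev}$ is $\mathcal C_A^0$. Both claims now follow from (2.2). ∎

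For a braided embedding $\mathcal E\subset\mathcal Z(\mathcal A)$, let $\mathcal Z(\mathcal A,\mathcal E)$ be the centralizer of $\mathcal E$. We call $\mathcal E$-categories of this form *neutral*.

**Proposition 3.3.** *For an $\mathcal E$-category $\mathcal C$ the following are equivalent.*

1. *$\mathcal C$ is neutral.*
2. *There is a central functor $F:\mathcal C\to\mathcal A$ with $d(\mathcal A)^2=e\,d(\mathcal C)$.*
3. *Every condensable algebra in $\mathcal C$ lies in a condensable algebra $L$ with $\mathcal C_L^0=\mathcal E$.*
4. *There is a condensable algebra $L$ with $\mathcal C_L^0=\mathcal E$.*

*Proof.* For (1)⇒(2), use the forgetful functor and (2.2). The implication (3)⇒(4) is trivial.

For (4)⇒(1), put $\mathcal A=\mathcal C_L$. The braided functor $\mathcal C\to\mathcal Z(\mathcal A,\mathcal E)$ is injective by Lemma 2.1. The two dimensions agree by Lemma 3.2.

Assume (2), and let $B$ be condensable. Let $\pi:F(B)\to Q$ be the quotient by a maximal proper ideal. The algebra $Q$ is simple, hence exact. So the bimodule category ${}_Q\mathcal A_Q$ is a finite tensor category of dimension $d(\mathcal A)$. By [Sch], the functor $G(X)=F(X)\otimes Q$ is a central functor $\mathcal C\to{}_Q\mathcal A_Q$. The left action of $Q$ is defined by the half-braiding of $F(X)$.

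Since $B$ is commutative and $\pi$ is onto, the left and right actions of $F(B)$ on $Q$ agree under the half-braiding. Therefore the action map $G(B)=F(B)\otimes Q\to Q$ is a homomorphism of algebras in ${}_Q\mathcal A_Q$. Its adjoint is an algebra homomorphism $B\to L:=I_G(\mathbf 1)$, which is injective because $B$ is simple.

Finally, $d(L)\ge d(\mathcal C)/d(\mathcal A)$ by (2.1). Lemma 3.2 gives $d(\mathcal C_L^0)\le e$, so $\mathcal C_L^0=\mathcal E$. This proves (3). ∎

## 4. Tensor product decomposition

An *s-subcategory* of a slightly degenerate category $\mathcal C$ is a tensor subcategory containing $\mathcal C'$. As in [DNO], we call $\mathcal C$ *s-simple* if $\mathcal C\ne\mathcal C_{pt}$ and its only s-subcategories are $\mathcal C'$ and $\mathcal C$.

In this section $\mathcal C$ is slightly degenerate and satisfies the following condition:

$(*)$ *The only symmetric tensor subcategories of $\mathcal C$ are $\mathrm{Vec}$ and $\mathcal C'$.*

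Complete anisotropy implies $(*)$. Indeed, if $\mathcal S\subset\mathcal C$ is symmetric, then the functor $\mathcal S\vee\mathcal C'\to\mathrm{sVec}$ given by Deligne's theorem is central, hence injective.

Under $(*)$, every s-subcategory $\mathcal D$ is slightly degenerate, and $\mathcal C\cong\mathcal D\boxtimes_s\mathcal D'$ by Lemma 2.2.

### 4.1. Subcategories of a product

**Lemma 4.1.** *If all simple objects of an s-subcategory $\mathcal K$ are invertible, then $\mathcal K=\mathcal K_{pt}$.*

*Proof.* We first show that $\operatorname{Ext}^1(\mathbf 1,\delta)=0$. Consider an extension
$$0\to\delta\xrightarrow{\,i\,}E\xrightarrow{\,\pi\,}\mathbf 1\to0,$$
and put $u=c_{E,E}^2-\mathrm{id}$. Since $\delta$ and $\mathbf 1$ are transparent, $u$ vanishes on $\delta\otimes E+E\otimes\delta$, and $u$ is killed by $\pi\otimes\mathrm{id}$ and by $\mathrm{id}\otimes\pi$. Hence $u=(i\otimes i)\,a\,(\pi\otimes\pi)$ for some $a:\mathbf 1\to\delta\otimes\delta$.

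It follows that $c_{E,E}\,u=-u$ and $u\,c_{E,E}=u$. But $u$ commutes with $c_{E,E}$, so $u=0$. Thus $E$ generates a symmetric subcategory. By $(*)$, the extension splits.

Now write $\mathcal K\cong\mathcal K_{pt}\boxtimes_s\mathcal N$, where $\mathcal N$ is the centralizer of $\mathcal K_{pt}$ in $\mathcal K$. The only simple objects of $\mathcal N$ are $\mathbf 1$ and $\delta$, and there are no extensions between them. So $\mathcal N=\mathrm{sVec}$. ∎

**Proposition 4.2.** *Let $\mathcal D,\mathcal K$ be s-subcategories of $\mathcal C$, with $\mathcal K$ s-simple. Then $\mathcal K\subset\mathcal D$ or $\mathcal K\subset\mathcal D'$.*

*Proof.* Suppose not. Then $\mathcal K\cap\mathcal D=\mathcal K\cap\mathcal D'=\mathrm{sVec}$. We show that every simple $Z\in\mathcal K$ is invertible, contradicting Lemma 4.1.

Since $\mathcal C=(\mathcal D\boxtimes\mathcal D')_R$ with $R$ separable, $Z$ is a summand of a semisimple object $X\otimes Y$, with $X\in\mathcal D$ and $Y\in\mathcal D'$ simple. For any object $W$, consider the superalgebra
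$$\operatorname{sEnd}(W)=\operatorname{Hom}(W,W)\oplus\operatorname{Hom}(W,\delta\otimes W).$$
The free module adjunction identifies $\operatorname{sEnd}(X\otimes Y)$ with the super tensor product $\operatorname{sEnd}(X)\otimes\operatorname{sEnd}(Y)$. The sign rule comes from $c_{\delta,\delta}=-1$. Each factor is $\Bbbk$ or the Clifford algebra on one odd generator. So the product is $\Bbbk$, that Clifford algebra, or $\operatorname{End}(\Bbbk^{1|1})$. Accordingly $X\otimes Y$ is $Z$ or $Z\oplus(\delta\otimes Z)$. In every case $X\otimes Y\in\mathcal K$.

The object $X\otimes X^*$ embeds in $(X\otimes Y)\otimes(X\otimes Y)^*$. So it lies in $\mathcal K\cap\mathcal D=\mathrm{sVec}$. It is therefore semisimple and contains $\mathbf 1$ exactly once. It follows that the scalar
$$\tau(X)=\mathrm{ev}_X\circ c_{X,X^*}\circ\mathrm{coev}_X$$
is non-zero. Since $\tau(\delta\otimes X)=-\tau(X)$, we have $\delta\otimes X\not\cong X$. So $\delta$ does not occur in $X\otimes X^*$, and $X$ is invertible. The same argument applies to $Y$, so $Z$ is invertible. ∎

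### 4.2. Decomposition theorem

For fusion categories the following is [DNO, Theorem 4.13].

**Theorem 4.3.** *Let $\mathcal C$ be a slightly degenerate braided finite tensor category satisfying $(*)$. Then $\mathcal C$ has finitely many s-simple s-subcategories $\mathcal C_1,\dots,\mathcal C_r$, and*
$$\mathcal C\cong\mathcal C_{pt}\boxtimes_s\mathcal C_1\boxtimes_s\cdots\boxtimes_s\mathcal C_r .$$
*Every s-subcategory $\mathcal D$ is the product of $\mathcal D_{pt}$ and those $\mathcal C_i$ that it contains.*

*Proof.* Split off $\mathcal C_{pt}$ by Lemma 2.2. Its centralizer has pointed part $\mathrm{sVec}$. If this centralizer is not $\mathrm{sVec}$, choose in it a minimal s-subcategory other than $\mathrm{sVec}$. That subcategory is s-simple, and it splits off in turn. The dimension decreases at each step, and there are only finitely many simple objects. By Lemma 4.1 each step removes at least one simple object, so the process stops.

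By Proposition 4.2, an s-simple s-subcategory that is not one of the factors would centralize all the factors. It would then lie in $\mathcal C'$, which is impossible. The last assertion follows by applying the first one to $\mathcal D$. ∎

## 5. The Witt groups of braided finite tensor categories

### 5.1. Completely anisotropic representatives

Two $\mathcal E$-categories $\mathcal C_1,\mathcal C_2$ are *Witt equivalent* if $\mathcal C_1\boxtimes_{\mathcal E}\mathcal Z_1\cong\mathcal C_2\boxtimes_{\mathcal E}\mathcal Z_2$ for some neutral $\mathcal Z_1,\mathcal Z_2$. The set of classes is denoted by $\mathcal W^{ns}$ for $\mathcal E=\mathrm{Vec}$, and by $s\mathcal W^{ns}$ for $\mathcal E=\mathrm{sVec}$. We write the operation $\boxtimes_{\mathcal E}$ additively.

For $\mathcal E=\mathrm{Vec}$, the uniqueness statement below is [OU, Proposition 5.18].

**Theorem 5.1.** *The Witt classes form a group, with $-[\mathcal C]=[\mathcal C^{rev}]$. We have $[\mathcal C]=0$ if and only if $\mathcal C$ is neutral. Each class contains exactly one completely anisotropic category up to equivalence. In particular, $\mathcal W\subset\mathcal W^{ns}$ and $s\mathcal W\subset s\mathcal W^{ns}$.*

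*Proof.* By Proposition 3.3 and (A3), $\mathcal C$ is neutral if and only if $\mathcal C_A^0$ is. For $A\in\mathcal C$, (A3) also gives
$$(\mathcal C\boxtimes_{\mathcal E}\mathcal D)_A^0\cong\mathcal C_A^0\boxtimes_{\mathcal E}\mathcal D .$$
Hence, for neutral $\mathcal Z$, the category $\mathcal C\boxtimes_{\mathcal E}\mathcal Z$ is neutral if and only if $\mathcal C$ is. So the classes form a monoid, whose zero class consists of the neutral categories.

By Lemma 2.2 and (2.2), $\mathcal C\boxtimes_{\mathcal E}\mathcal C^{rev}\cong\mathcal Z(\mathcal C,\mathcal E)$. This gives inverses. It also shows that $\mathcal C_A^0\boxtimes_{\mathcal E}\mathcal C^{rev}$ is neutral, so $[\mathcal C_A^0]=[\mathcal C]$. Condensable algebras in $\mathcal C$ have bounded length by Lemma 3.2. For a maximal one, $\mathcal C_A^0$ is completely anisotropic.

Let $\mathcal C,\mathcal D$ be completely anisotropic and Witt equivalent. There is a central functor $\mathcal C\boxtimes_{\mathcal E}\mathcal D^{rev}\to\mathcal A$ with $d(\mathcal A)^2=d(\mathcal C)d(\mathcal D)$. Its restrictions to both factors are injective, so both are equivalences. Proposition 3.1 gives $\mathcal C\cong\mathcal D$.

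The last claim holds because each class in $\mathcal W$ or $s\mathcal W$ contains a completely anisotropic fusion category. ∎

### 5.2. Relations in $s\mathcal W^{ns}$

**Proposition 5.2.** *Let $\mathcal P$ be a completely anisotropic slightly degenerate pointed fusion category. Let $\mathcal C_1,\dots,\mathcal C_r\in\Sigma$ satisfy $\mathcal C_i\not\cong\mathcal C_j^{rev}$ for $i\ne j$. Then $\mathcal P\boxtimes_s\mathcal C_1\boxtimes_s\cdots\boxtimes_s\mathcal C_r$ is completely anisotropic.*

*Proof.* By induction, $\mathcal B=\mathcal P\boxtimes_s\mathcal C_1\boxtimes_s\cdots\boxtimes_s\mathcal C_{r-1}$ is completely anisotropic. Suppose that $\mathcal B\boxtimes_s\mathcal C_r$ has a non-injective central functor. Since $\mathcal C_r$ is s-simple, Proposition 3.1 gives an s-subcategory $\mathcal B_1\cong\mathcal C_r^{rev}$ of $\mathcal B$.

This subcategory cannot centralize every factor of $\mathcal B$. By Proposition 4.2 it lies in one of them, and that factor is not $\mathcal P$. So $\mathcal B_1=\mathcal C_i$ for some $i<r$, contrary to the hypothesis. ∎

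*Proof of Theorem 1.1(1).* Consider the natural homomorphism
$$s\mathcal W_{pt}\oplus\mathbb Z[\Sigma]/\langle\mathcal K+\mathcal K^{rev}:\mathcal K\in\Sigma\rangle\longrightarrow s\mathcal W^{ns}.$$
It is onto by Theorems 5.1 and 4.3.

Every element of the source can be written as $[\mathcal P]+\mathcal C_1+\dots+\mathcal C_r$ with the hypotheses of Proposition 5.2. If its image is zero, then Theorem 5.1 gives
$$\mathcal P\boxtimes_s\mathcal C_1\boxtimes_s\cdots\boxtimes_s\mathcal C_r\cong\mathrm{sVec}.$$
Hence $r=0$ and $\mathcal P=\mathrm{sVec}$. So the homomorphism is an isomorphism.

The description of $s\mathcal W$ follows because the factors of a fusion category are fusion categories. ∎

### 5.3. The structure of $\mathcal W^{ns}$

By Proposition 3.3(4), the formula $S[\mathcal C]=[\mathcal C\boxtimes\mathrm{sVec}]$ defines a homomorphism $\mathcal W^{ns}\to s\mathcal W^{ns}$.

We use four results about fusion categories:

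- the kernel of $S|_{\mathcal W}$ is $\mathcal W_{Ising}\cong\mathbb Z/16\mathbb Z$, generated by $[\mathcal C(sl(2),2)]$ [DNO, Proposition 5.14];
- the torsion subgroup of $\mathcal W$ has exponent $32$ [DNO, Corollary 5.19];
- $2[\mathcal C(sl(2),6)]=3[\mathcal C(sl(2),2)]$ [DMNO, §6.4], so $\mathcal W_{Ising}\subset2\mathcal W$;
- $S(\mathcal W)=s\mathcal W$ [JR].

*Proof of Theorem 1.1(2).* Suppose $\mathcal C\boxtimes\mathrm{sVec}\cong\mathcal Z(\mathcal A,\mathrm{sVec})$. By Lemma 2.2, $\mathcal Z(\mathcal A)\cong\mathcal C\boxtimes\mathcal D$, where $\mathcal D$ is non-degenerate, contains $\delta$, and has dimension $4$.

The double braiding with $\delta$ defines a $\mathbb Z/2\mathbb Z$-grading of $\mathcal D$. Its trivial component is $\mathrm{sVec}$, by (2.2). So the unit object of $\mathcal D$ is projective, and $\mathcal D$ is semisimple. Hence $[\mathcal C]=-[\mathcal D]\in\mathcal W$. This proves that $\ker S=\mathcal W_{Ising}$.

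Since $S(\mathcal W)=s\mathcal W$, it follows that $S$ embeds $\mathcal W^{ns}/\mathcal W$ in $s\mathcal W^{ns}/s\mathcal W$. By part (1), the latter group is the direct sum of an elementary abelian $2$-group and a free abelian group. So the torsion of $\mathcal W^{ns}/\mathcal W$ is killed by $2$, and the quotient by the torsion is free. Thus $\mathcal W^{ns}/\mathcal W$ has the same form.

To split the quotient map, it suffices to lift each element of order $2$ to an element of order $2$. Choose a lift $x$ such that $S(x)$ lies in the complement of $s\mathcal W$ given by part (1). This is possible because $S(\mathcal W)=s\mathcal W$. Then $S(2x)$ lies both in that complement and in $s\mathcal W$. So $2x\in\mathcal W_{Ising}$, and $2x=2w$ for some $w\in\mathcal W$. The element $x-w$ is the required lift. ∎

## 6. The subgroup generated by subregular categories of type $D$

In this section $\Bbbk=\mathbb C$. Let $p=2m+1\ge11$ be a prime, and let $q$ be a primitive $p$th root of unity. Put
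$$n=m+1,\qquad \zeta=e^{2\pi\sqrt{-1}/p},\qquad t=\frac{\pi}{2p}.$$

### 6.1. The categories $\mathcal C_q$

We consider tilting modules for the quantum group of $\mathfrak g=so(2n)$ at $q$, with weights in $\mathbb Z^n$. Here $\rho=(m,m-1,\dots,0)$. Let $T(\lambda)$ be the indecomposable tilting module of highest weight $\lambda$. Write $T[x]=T(x-\rho)$, and let $\chi[x]$ be the Weyl character of highest weight $x-\rho$. The only eigenvalue of the twist $\theta$ on $T[x]$ is $q^{|x|^2-|\rho|^2}$.

The closed fundamental alcove is
$$y_1\ge\dots\ge y_{n-1}\ge|y_n|,\qquad y_1+y_2\le p .$$
Its walls correspond to the simple reflections $s_0,\dots,s_n$. In the affine Dynkin diagram $\widetilde D_n$, the vertices $2,\dots,m-1$ form a chain. The vertices $0,1$ are attached to $2$, and the vertices $m,n$ are attached to $m-1$. The alcove is preserved by the involutions $\iota:y_1\mapsto p-y_1$ and $\kappa:y_n\mapsto-y_n$.

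The subregular cell consists of the elements $w_0,\dots,w_n$, where $w_k$ is the product of the simple reflections along the path from $0$ to $k$. Explicitly, $w_n=\kappa w_m\kappa$ and
$$\begin{aligned}
w_0y&=(p-y_2,\ p-y_1,\ y_3,\dots),\\
w_1y&=(p-y_3,\ p-y_2,\ y_1,\ y_4,\dots),\\
w_ky&=(p-y_{k+1},\ p-y_1,\ y_2,\dots,\widehat{y_{k+1}},\dots),\qquad 2\le k\le m .
\end{aligned}\tag{6.1}$$

Let $\widetilde{\mathcal C}$ be the part with weights in $\mathbb Z^n$ of the ribbon finite tensor category $\mathcal C(\mathfrak g,e_{sr},p,q)$ of [CEO, Theorem 5.4.1]. It receives a ribbon monoidal functor from tilting modules. We quote the following from [OU, Theorem 1.1 and §§2.3, 3].

**(T1)** The indecomposable projective objects of $\widetilde{\mathcal C}$ are the $T[w_ky]$, where $y$ is an integer point of the alcove lying on no wall except possibly the $k$th. The functor from tilting modules is surjective on morphisms out of these modules.

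**(T2)** If $y$ lies on the $k$th wall, then $T[w_ky]$ has character $\chi[w_ky]$ and is simple in $\widetilde{\mathcal C}$.

**(T3)** If $y$ is interior, then $T[w_ky]$ has character $\chi[w_ky]+\chi[w_ks_ky]$. These $n+1$ objects are the indecomposable projectives of one block. The $k$th projective has the $k$th simple object as top and as socle. Its middle layer is the direct sum of the simple objects at the neighbours of $k$ in $\widetilde D_n$.

The category $\widetilde{\mathcal C}$ is graded by the parity of the coordinate sum of a weight. **We define $\mathcal C=\mathcal C_q$ to be its even part.**

The interior integer points of the alcove are $\rho$ and $\iota\rho$. The point $\rho$ gives the *principal block*, which is even. Denote its projective and simple objects by $P_k,L_k$. The point $\iota\rho$ gives an odd block, with objects $\bar P_k,\bar L_k$. Dimensions of Hom spaces between tilting modules can be read from their characters. So (T1)–(T3) give $L_0=\mathbf 1$ and $\bar L_0=V$, the vector representation.

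For $0\le i\le m$ and $0\le j<m$ with $i\ne j$, let $y(i,j)$ be obtained from $\rho$ by deleting the entry $m-i$ and repeating the entry $m-j$. The integer points on exactly one wall are the $y(i,j)$ and their images under the group generated by $\iota,\kappa$. We say that the corresponding simple projective objects have *type* $(i,j)$. The category $\mathcal C$ has one of each type with $i<m$, and two of each type with $i=m$. The twist on type $(i,j)$ is
$$q^{(m-j)^2-(m-i)^2}\ne1.\tag{6.2}$$

From (6.1) we read off the following, for $1\le r\le m$.

- $T(1^{r+1})$ is simple projective of type $(r,0)$.
- $T(r)=T(r,0,\dots,0)$ is simple projective of type $(0,r-1)$, if $r\ge2$.
- $\bar P_r=T(r+1,1^r)$ if $r\ge2$, and $\bar P_n=T(m+1,1^{m-1},-1)$.

In particular, comparison of characters gives
$$V\otimes V\cong\mathbf 1\oplus T(1,1)\oplus T(2).\tag{6.3}$$

We record two properties of the principal block.

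**(B1)** An indecomposable non-projective object has Loewy length at most $2$. Colour the tree $\widetilde D_n$ with two colours. If such an object is not simple, its socle consists of its composition factors of one colour, and its top consists of those of the other colour. This follows from (T3) and the description of modules over a radical square zero algebra by the separated quiver.

**(B2)** The categorical dimension $\dim L_k$ is $\pm1$ for $k=0,1,m,n$, and $\pm2$ otherwise. Indeed, projective objects have categorical dimension zero. So $(\dim L_k)$ is the null vector of the Cartan matrix of the block with $\dim L_0=1$.

**Lemma 6.1.** *The twist of $P_k$ is not the identity.*

*Proof.* The tilting module $P_k$ lifts to a module for the quantum group over $\mathcal O=\mathbb C[[v-q]]$ that is free over $\mathcal O$; see [An]. Over the fraction field the lift is a sum of two simple modules. Its twist $\Theta$ acts on them by $v^a$ and $v^b$, where $a\ne b$ are multiples of $p$. Thus $v^b-v^a$ has a simple zero at $q$.

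If $\Theta\equiv\mathrm{id}$ modulo $v-q$, then $(\Theta-v^a)/(v^b-v^a)$ is a non-trivial idempotent defined over $\mathcal O$. This contradicts the indecomposability of $P_k$. So the twist of the tilting module is not the identity.

The endomorphism algebra of $P_k$ is two-dimensional both among tilting modules and in $\mathcal C$. By (T1), the twist remains non-trivial in $\mathcal C$. ∎

### 6.2. Frobenius–Perron dimensions

For $0\le i\le m$, put $t_i=(2i+1)t$ and $\beta_i=\sin2t_i$. Put $\alpha_i=\sin t_i$ for $i<m$, and $\alpha_m=\frac12$. Finally, put
$$\gamma=\frac{2\cos3t}{\sin^2t},\qquad d_i=\gamma\alpha_i\beta_i .$$
Then $d_1>d_0>0$, $d_i>0$ for $i<m$, and $d_m=0$.

**Proposition 6.2.** *A simple projective object of type $(i,j)$ has Frobenius–Perron dimension $\gamma\alpha_i\beta_j$. Furthermore, $d(V)=1+d_0$ and*
$$d(P_0)=d(\bar P_1)=d_1-d_0,\qquad d(P_1)=d(\bar P_0)=d_1+d_0,$$
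$$d(P_k)=d(\bar P_k)=d_{k-1}+d_k\quad(2\le k\le m),\qquad d(P_n)=d(\bar P_n)=d_{m-1}.$$
*The Frobenius–Perron dimension of every object lies in $\mathbb Q(\zeta)$.*

*Proof.* Let $X=T[x]$ be simple projective. The partial trace over $W$ of the double braiding on $X\otimes W$ is a scalar $\phi(W)$. This defines a ring homomorphism $\phi$ on the Grothendieck ring of $\widetilde{\mathcal C}$. By the usual computation on the highest weight vector of $X$, its value on a tilting module is the value of the character at the torus element $q^{2x}$.

Choose the type $(i,j)$ of $X$ so that $q^{2(m-j)}=\zeta^{\pm1}$ and $q^{2(m-i)}=\zeta^{\pm m}$. Then $q^{2x}$ is conjugate to
$$z=(\zeta^{m-1},\dots,\zeta^2,\zeta,\zeta,1).$$

We will show that $\phi$ takes the stated values. These are positive. So for every $W$, the vector $(\phi(P))$ is a positive eigenvector of the non-negative matrix by which $W$ acts on the indecomposable projectives. The same is true of $(d(P))$. The two eigenvalues must agree, so $\phi=d$. The last assertion then follows from $d(W)=\phi(W\otimes P_0)/\phi(P_0)$.

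For $a\in\mathbb Z$, let $C_a\in\mathbb R^n$ list the values of $\cos a\varphi$ at $\varphi=2\pi s/p$ for $0\le s<m$, followed by its derivative at $\varphi=2\pi/p$. One coordinate of $z$ is $1$, so the odd determinant in Weyl's formula vanishes. L'Hôpital's rule gives
$$\chi[x](z)=\frac{\det(C_{x_1},\dots,C_{x_n})}{\det(C_m,\dots,C_0)} .\tag{6.4}$$
The denominator is a non-zero multiple of a confluent Vandermonde determinant. Since $C_{-a}=C_a$, the involution $\kappa$ does not affect these values.

Put $\nu=\sum_{i=0}^m(-1)^i\alpha_iC_{m-i}$. We have $\cos(2\pi m(m-i)/p)=(-1)^{m-i}\sin t_i$. So, by orthogonality of cosines on $\mathbb Z/p\mathbb Z$, only the last coordinate of $\nu$ is non-zero. Also
$$C_{p-b}-C_b=(0,\dots,0,\ p\sin(2\pi b/p)).$$
Hence, for some constant $\gamma'$,
$$C_{p-(m-j)}=C_{m-j}+\gamma'\beta_j\nu\qquad(0\le j\le m).\tag{6.5}$$
Formula (6.4) for $x=\iota\rho$ gives $\phi(V)=1+\gamma'\alpha_0\beta_0$. Direct evaluation gives $\phi(V)=1+2\cos2t+2\cos4t$. Hence $\gamma'=\gamma$.

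Let $T[w_ky]$ have type $(i,j)$. By (6.1), the vector $w_ky$ has both $p-(m-j)$ and $m-j$ among its entries. So in (6.4) we may replace $C_{p-(m-j)}$ by $\gamma\beta_j\nu$, and then replace any other $C_{p-a}$ by $C_a$. After a $3$-cycle of the columns when $k=1$, the numerator becomes
$$\det(\gamma\beta_j\nu,C_m,\dots,\widehat{C_{m-i}},\dots,C_0).$$
The value of (6.4) is therefore $\gamma\alpha_i\beta_j$.

If the entries $m-j$ of $\rho$, for $j\in J$, are replaced in place by $p-(m-j)$, then by (6.5) the quotient in (6.4) equals $1+\sum_{j\in J}(-1)^jd_j$. Taking account of the permutations in (6.1), we obtain the following values of $\chi[wy](z)$.

| $w$ | $y=\rho$ | $y=\iota\rho$ |
|---|---|---|
| $1$ | $1$ | $1+d_0$ |
| $w_0$ | $d_1-1-d_0$ | $d_1-1$ |
| $w_k$, $2\le k\le m$ | $d_k+(-1)^k(1+d_0)$ | $d_k+(-1)^k$ |
| $w_1$ | $d_1-d_2-1$ | $d_1-d_2-1-d_0$ |

Adding these in pairs according to (T3) gives the remaining formulas. ∎

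Put $\ell_k=d(L_k)$ and $\sigma=\ell_0+\ell_2+\ell_3+\dots+\ell_m$.

**Corollary 6.3.**

1. *The only invertible object of $\mathcal C$ is $\mathbf 1$.*
2. *The object $\varepsilon=\bar L_1$ is invertible, and $\varepsilon\otimes L_1\cong V$. Tensoring with $\varepsilon$ maps $\{P_k\}_{k\ge2}$ onto $\{\bar P_k\}_{k\ge2}$.*
3. *$d(\mathcal C)=(\gamma p/4)^2$. This algebraic integer divides $p^3$, and $\gamma p/4\notin\mathbb Q(\zeta)$.*
4. *$d(\mathcal C)<7\sigma^2$.*

*Proof.* Proposition 6.2 and (T3) give
$$\begin{gathered}\ell_1-\ell_0=d_0,\qquad \ell_0+\ell_1+\ell_2=d_1,\qquad \ell_k+\ell_{k+1}=d_k\quad(2\le k\le m-2),\\ \ell_{m-1}+\ell_m+\ell_n=d_{m-1},\qquad \ell_m=\ell_n .\end{gathered}\tag{6.6}$$

(1) An invertible object is not projective, so it is some $L_k$. Tensoring with it induces an automorphism of $\widetilde D_n$ that preserves the numbers $\ell_i$ and sends $0$ to $k$. Since $\ell_0\ne\ell_1$ and $\ell_m=\ell_n$, we get $k=0$.

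(2) We have $d(V)-d(\bar L_1)=\frac12\big(d(\bar P_0)-d(\bar P_1)\big)=d_0$. So $d(\varepsilon)=1$, and $\varepsilon$ is invertible. Tensoring with $\varepsilon$ identifies the two blocks. The induced automorphism of $\widetilde D_n$ sends $0$ to $1$, and hence $1$ to $0$.

(3) By (6.6), the principal block contributes $\sum_k\ell_k\,d(P_k)=\sum_{i<m}d_i^2$ to $d(\mathcal C)$. Adding the simple projective objects gives
$$d(\mathcal C)=\gamma^2\Big(\tfrac12+\sum_{i<m}\sin^2t_i\Big)\Big(\sum_{j<m}\sin^22t_j\Big)=\gamma^2\cdot\frac p4\cdot\frac p4 .$$
Now $\gamma p/4=p\cdot2\cos3t/(2\sin t)^2$. The number $(2\sin t)^2=|1+\zeta^m|^2$ is a unit of $\mathbb Z[\zeta]$, and $(2\cos3t)^2=|1-\zeta^{m-1}|^2$ divides $p$. Finally, $2\cos3t=2\sin((m-1)\pi/p)$ is $\sqrt{-1}$ times a non-zero element of $\mathbb Q(\zeta)$, and $\sqrt{-1}\notin\mathbb Q(\zeta)$.

(4) By (6.6), $2\sigma=\sum_{i<m}d_i-2d_0$. We sum using $2\sin x\sin2x=\cos x-\cos3x$. Since $\cot x\ge1/x-x/2$ on $(0,1)$ and $t<0.15$, we get
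$$\frac{2\sigma}\gamma=\frac{\cot t+\cot3t}4-2\sin t\sin2t\ \ge\ \frac1t\Big(\frac13-\frac{t^2}2-4t^3\Big)>\frac{0.3}t .$$
As $\gamma p/4=\gamma\pi/(8t)$, it follows that $d(\mathcal C)/\sigma^2<(\pi/1.2)^2<7$. ∎

### 6.3. Complete anisotropy

Suppose that $A\in\mathcal C$ satisfies $\theta_A=\mathrm{id}$. By (6.2) and Lemma 6.1, $A$ lies in the principal block and has no projective summands. So (B1) applies to all its indecomposable summands.

The comparison of dimensions of free modules in the next proof is modelled on Ocneanu's method for fusion categories; see [Sc].

**Lemma 6.4.** *Let $A\in\mathcal C$ be condensable, with $\theta_A=\mathrm{id}$. Then $\operatorname{Hom}(L_1,A)=0$. If $\mathbf 1$ is a direct summand of $A$, then $A=\mathbf 1$.*

*Proof.* Let $F:\widetilde{\mathcal C}\to\widetilde{\mathcal C}_A$ be the free module functor. Duality induces an automorphism of $\widetilde D_n$ fixing $0$, so $L_1^*\cong L_1$. By Corollary 6.3(2), $L_1^*\otimes L_1\cong V\otimes V$. So (6.3) gives
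$$\operatorname{End}(FL_1)=\operatorname{Hom}(V\otimes V,A)=\mathbb C .$$
A non-zero morphism $L_1\to A$ would give an epimorphism $FL_1\to\mathbf 1$. Its dual would be a monomorphism $\mathbf 1\to FL_1$. The composite would be a non-zero endomorphism of $FL_1$, and it would not be invertible since $\ell_1>1$. This proves the first claim.

Suppose that $\mathbf 1$ is a direct summand of $A$. The projection $A\to\mathbf 1$ induces a non-zero module map $A\to A^*$. It is an isomorphism because $A$ is a simple module. Hence the forgetful functor is both left and right adjoint to $F$. Also $\operatorname{Hom}(A,\mathbf 1)=\mathbb C$, so $[A:\mathbf 1]=1$ by (B1).

Assume $A\ne\mathbf 1$. Then $L_k\subset A$ for some $k\ge2$. By Corollary 6.3(2), $\varepsilon\otimes P_k$ has highest weight $(r+1,1^r)$ for some $2\le r\le m$, possibly with the last sign changed if $r=m$. Let $Y=T(r)$, and let $X=T(1^{r+1})$ with the same sign change. By comparing highest weights, $\varepsilon\otimes P_k$ is a direct summand of $Y\otimes X$. So $\operatorname{Hom}(\varepsilon^{-1}\otimes Y\otimes X,A)\ne0$, and there is a non-zero morphism
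$$F(\varepsilon^{-1}\otimes Y)\to F(X)^*.\tag{6.7}$$

We claim that $F(X)$ is simple. The weights of $X^*\otimes X$ have first coordinate at most $2$. By (6.1), the highest weight of each $P_j$ with $j\ne0$ has first coordinate at least $3$. So the principal block component of the projective object $X^*\otimes X$ is a single copy of $P_0$. Therefore
$$\dim\operatorname{End}(FX)=[A:\mathbf 1]=1 .$$
Since $X$ is simple, projective and injective, for any $A$-module $N$ both $\operatorname{Hom}(FX,N)$ and $\operatorname{Hom}(N,FX)$ have dimension $[N:X]$. So a simple quotient of $FX$ is also a subobject. This proves the claim.

Thus (6.7) is onto, and $d(Y)\ge d(X)$. By Proposition 6.2 this means $\alpha_0\beta_{r-1}\ge\alpha_r\beta_0$. For $r<m$ the inequality reads
$$\sin t_{r-1}\cos t_{r-1}\ge\sin t_r\cos t_0 ,$$
and for $r=m$ it reads $\sin4t\ge\cos t$. Both are false. ∎

**Corollary 6.5.** *The category $\mathcal C$ is non-degenerate, and its only tensor subcategories are $\mathrm{Vec}$ and $\mathcal C$.*

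*Proof.* By Corollary 6.3(1), $\mathcal C$ does not contain $\mathrm{sVec}$. Suppose it contains $\operatorname{Rep}(G)$. The algebra of functions on $G$ is a sum of simple objects of non-zero categorical dimension. These lie in the principal block and have trivial twist. So $G=1$ by Lemma 6.4. By Deligne's theorem, $\mathrm{Vec}$ is therefore the only symmetric tensor subcategory of $\mathcal C$.

Hence every tensor subcategory $\mathcal D$ is non-degenerate, and $\mathcal C\cong\mathcal D\boxtimes\mathcal D'$. The object $P_0$ has prime length $3$. So one of the two factors has a projective unit object and is semisimple. Since $\mathcal C$ has exactly one non-semisimple block, that factor is $\mathrm{Vec}$. ∎

**Theorem 6.6.** *The category $\mathcal C_q$ is completely anisotropic.*

*Proof.* Let $A$ be a condensable algebra with multiplication $\mu$.

*Case 1: $\theta_A=\mathrm{id}$.* Suppose $A\ne\mathbf 1$. By Lemma 6.4, every morphism $A\to\mathbf 1$ vanishes on $\mathbf 1\subset A$. For $g\in\operatorname{End}(A)$, the partial trace of $g\mu:A\otimes A\to A$ is a morphism $A\to\mathbf 1$ whose restriction to $\mathbf 1$ is $\operatorname{tr}(g)$. So $\operatorname{tr}(g)=0$ for all $g$. Hence every direct summand of $A$ has categorical dimension zero.

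Let $M$ be an indecomposable summand containing $\mathbf 1$. It is not simple. The vertices $0$ and $1$ have the same colour, so (B1) and Lemma 6.4 give
$$[M:L_0]=1,\qquad [M:L_1]=0,\qquad \operatorname{Hom}(M,\mathbf 1)=0 .$$
Since $\dim M=0$ is even, (B2) shows that $L_m$ or $L_n$ occurs in $M$. The composition factors of an indecomposable object form a connected subgraph of $\widetilde D_n$. So $d(M)\ge\sigma$. By (A1) and Corollary 6.3(4),
$$d(\mathcal C_A^0)=d(\mathcal C)/d(A)^2<7 .$$

The $A$-module $A^*$ is local, because the twist is the identity on both $A$ and $A^*$. By (2.1) it has dimension $1$ in $\mathcal C_A^0$, so it is invertible. Its order is the dimension of a fusion subcategory of $\mathcal C_A^0$. This order is less than $7$. It also divides $d(\mathcal C_A^0)$, and hence $d(\mathcal C)$ and $p^3$. So the order is $1$, that is, $A^*\cong A$.

Consequently $M^*$ is also a summand of $A$. It is not isomorphic to $M$, since $\operatorname{Hom}(M,\mathbf 1)=0$. Thus $d(A)\ge2\sigma$ and $d(\mathcal C_A^0)<2$. This forces $\mathcal C_A^0=\mathrm{Vec}$, and so $d(A)=\gamma p/4\notin\mathbb Q(\zeta)$. This contradicts Proposition 6.2.

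*Case 2: $A$ is arbitrary.* Since $A$ is commutative, $\theta_A$ is an algebra automorphism. Its fixed subalgebra is condensable, so it equals $\mathbf 1$ by Case 1. The generalized eigenspaces of $\theta_A$ define an algebra grading $A=\bigoplus_{\xi^p=1}A_\xi$, in which $A_1$ is the principal block component.

The socle of $A_1$ is fixed by $\theta$, so it equals $\mathbf 1$. Hence $A_1$ embeds in the uniserial object $P_0$. The nilpotent endomorphism $\theta-\mathrm{id}$ of $P_0$ kills the radical of $P_0$. So $A_1$ cannot contain that radical, and $A_1=\mathbf 1$.

If $A_\xi\ne0$, then $A_\xi A=A$ because $A$ is simple. So the multiplication $A_\xi\otimes A_{\xi^{-1}}\to\mathbf 1$ is non-zero. Duality preserves the eigenvalues of the twist, so $\xi=\xi^{-1}$. Since $p$ is odd, $\xi=1$. Therefore $A=\mathbf 1$. ∎

### 6.4. Linear independence

*Proof of Theorem 1.1(3).* Put $\mathcal K_q=\mathcal C_q\boxtimes\mathrm{sVec}$. Its s-subcategories have the form $\mathcal D\boxtimes\mathrm{sVec}$. So it is s-simple by Corollary 6.5.

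By Theorem 6.6, a condensable algebra in $\mathcal K_q$ has the form $A=\mathbf 1\oplus(Y\boxtimes\delta)$, and $F_A$ is injective on $\mathcal C_q$. By (2.1), $d(A)\le2$, so $Y$ is zero or invertible. Corollary 6.3(1) and Lemma 2.1 exclude the second possibility. Thus $\mathcal K_q$ is a non-semisimple element of $\Sigma$.

The object $L_1$ is determined by its position in the block of $\mathbf 1$, and
$$L_1\otimes L_1\cong\mathbf 1\oplus T(1,1)\oplus T(2).$$
The ratio of the dimensions of the last two summands is $\cos t/\cos3t>1$. So any tensor equivalence preserves these summands.

By (6.2), the double braiding of $L_1$ with itself acts on $T(1,1)$ by $q^{-2}$. This scalar is therefore an invariant of the braided category $\mathcal K_q$. For $\mathcal K_q^{rev}$ it equals $q^2$. It follows that the categories $\mathcal K_q$ and $\mathcal K_q^{rev}$ with $\operatorname{Im}q>0$ are pairwise inequivalent.

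By part (1), the classes $S[\mathcal C_q]$ with $\operatorname{Im}q>0$ are linearly independent modulo $s\mathcal W$. Hence the classes $[\mathcal C_q]$ are linearly independent modulo $\mathcal W$. ∎

**Remark 6.7.** For $p=7$, the formulas of Sections 6.1 and 6.2 give $17$ simple objects and dimension approximately $3054$. These numbers agree with those of the $G_2$ example in [OU]. We expect that example to be the first member of the family, but we do not prove or use this.

**Question 6.8.** Theorem 1.1 leaves three points open. Is $N_2$ non-zero? Is $\mathcal W^{ns}$ countable? Is $S:\mathcal W^{ns}\to s\mathcal W^{ns}$ surjective?
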